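# Large-Scale Phases and Exact Laws of Enstrophy Decay in Two-Dimensional Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakhot and Wanderer found numerically that scrambling the phases of a few large-scale modes, holding a few percent of the enstrophy, prevents decaying two-dimensional turbulence from crossing over to its slow decay law. We prove this effect, with exact exponents, for solutions of the unforced Navier–Stokes equations that consist of a large-scale shear and much stronger small-scale filaments. Let the dissipation be $\nu(-\Delta)^p$ and $\Gamma=1+1/(2p)$. If the strain has a zero of order $n\ge2$, the enstrophy decays as $t^{-\Gamma/n}$. Randomizing the phase of a single mode, holding a vanishing fraction of the enstrophy, almost surely changes this law to $t^{-\Gamma}\ln t$. The small scales can be isotropic, or they can be Gaussian, in which case the scaling range is a power of the Reynolds number. We also obtain the crossover and its suppression by randomization or sign reversal.

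---

Freely decaying two-dimensional (2D) flow is the simplest setting in which to ask how the largest eddies of an atmosphere or ocean govern the smallest. Its tendency to form large structures was explained by Onsager$^{1}$, and its vortex-dominated stage is described by the scaling theory of Carnevale et al.$^{2}$ The decay law itself is less well understood. Simulations$^{3,4}$ give an enstrophy $\Omega\propto t^{-\gamma}$ with $\gamma\approx0.7$ at first and $\gamma\approx0.4$ later. Yakhot and Wanderer$^{5}$ observed that the second stage fails to appear when the modes with $k\le5$ have their phases randomized or their signs reversed. They left the cause open.

The problem is posed as follows. On the periodic square of side $2\pi$,

$$\partial_t\omega+\mathbf u\cdot\nabla\omega=-\nu(-\Delta)^p\omega,\qquad \mathbf u=(-\psi_y,\psi_x),\quad\Delta\psi=\omega. \tag{1}$$

Here $p\ge1$ is an integer: $p=1$ is ordinary viscosity and $p=2$ is the case of Ref. [5]. We write $\langle\cdot\rangle$ for the spatial mean and $\|\cdot\|$ for the root mean square, so that $\Omega=\|\omega\|^2$. Fix $K$. An *intervention* at time $t_*\ge0$ multiplies each Fourier coefficient with $|\mathbf k|\le K$ by $e^{i\alpha_{\mathbf k}}$, where $\alpha_{-\mathbf k}=-\alpha_{\mathbf k}$. It leaves the energy spectrum unchanged. As in Ref. [5], run A has no intervention, run R has independent uniform phases, and run N has all $\alpha_{\mathbf k}=\pi$.

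Later simulations have documented the influence of initial conditions on the decay$^{6}$, and a statistical closure has related triad phases to the direction of the cascades$^{7}$. For a *passive scalar*, shear-enhanced diffusion is classical$^{8}$. Its rates are known to depend on the order of the critical points of the profile$^{9}$, and shears with random phase have also been studied$^{10}$. Treating small-scale vorticity as passive is an established modelling idea$^{11}$, and Jeong and Yoneda$^{12}$ rigorously related vortex thinning to enstrophy dissipation. The theorems on nonlinear enhanced dissipation that we know$^{13}$ concern perturbations much weaker than the shear. They cannot describe a power-law decay of the total enstrophy, which requires the opposite ordering. We know of no proof that large-scale phases determine a decay exponent of (1). Below we give one.

The large scales are a shear flow $(U(y),0)$, where $U\ne0$ is a real trigonometric polynomial with zero mean. Let $n$ be the highest order of a zero of $U'$. We shall see that $n>1$ requires a relation among the phases, so $n$ measures large-scale coherence. An intervention turns $U$ into $\tilde U$. We let $U(t,y)$ equal $U$ before $t_*$ and $\tilde U$ afterwards, and put $\Phi=\int_0^tU\,dt'$.

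The small scales have wave numbers up to order $k_0$ and mean-square vorticity of order $T^2m(y)^2$. Here $T$ is a large integer and $m$ is an envelope, equal to 1 except in Theorem 2. We set

$$\nu=T^{-1}k_0^{-2p},\qquad \tau=t\,T^{-1/(2p+1)},\qquad\Gamma=1+\frac1{2p}. \tag{2}$$

Thus $T$ is the viscous time, and $t\le T$ means $\tau\le T^{1/\Gamma}$. The enstrophy spectrum is a measure $Z$ of bounded mass in $\xi=\mathbf k/k_0$. We assume, for some $0<b\le1$ and all $1/T\le z\le1$, that

$$Z\{|\xi_1|\le z,\ |\xi_2|\le1\}\ge cz^b,\qquad Z\{|\xi_1|\le z(1+|\xi_2|)\}\le Cz^b. \tag{3}$$

The isotropic initial spectrum of Ref. [5] satisfies (3) with $b=1$. An isotropic enstrophy spectrum $\propto k^{b-1}$ on $k<k_0$ satisfies it for $b<1$. We use two families of smooth initial data.

*Family I (isotropic).* Fix any isotropic $Z$ obeying (3) for all $0<z\le1$. The small-scale field is a mosaic of plane waves whose spectrum is arbitrarily close to $Z$ in the weak sense. It is constructed after Proposition 1.

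*Family II (Gaussian).* With independent standard complex Gaussians $c_j$, and with $\kappa=T^{12}$ and $k_0=\kappa T$,

$$\omega_0=-U'(y)+T^{1-b/2}m(y)\sum_{j=1}^{T}j^{(b-1)/2}\,\mathrm{Re}\,(c_je^{ij\kappa x}). \tag{4}$$

Here $\nu=T^{-26p-1}$, and $Z$ has mass $\frac12T^{-b}j^{b-1}|c_j|^2$ at $(j/T,0)$. Almost surely $\sum_{j\le l}|c_j|^2/l$ stays between positive constants for all $l\ge1$. Summation by parts then gives (3).

The sign $\asymp$ means that a ratio lies between positive constants independent of $T$ and $t$. The constants may depend on $p$, $U$, the spectrum, the intervention and the realization of the $c_j$. The laws below hold for all large $T$ and $2\le\tau\le T^{1/\Gamma}$.

**Theorem 1.** *Let $nb>1$. For both families, run A obeys*

$$\Omega(t)/\Omega(0)\asymp\tau^{-\Gamma/n}. \tag{5}$$

*If an intervention at a fixed $\tau_*\ge0$ leaves $\tilde U'$ with only simple zeros, then instead*

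$$\Omega(t)/\Omega(0)\asymp\tau^{-b\Gamma}\ \ (b<1),\qquad \Omega(t)/\Omega(0)\asymp\tau^{-\Gamma}\ln\tau\ \ (b=1). \tag{6}$$

*If $U$ contains a harmonic with $k\le K$, this happens for all but finitely many values of that one phase, whatever the others, and hence almost surely in run R. At the intervention, the modes $|\mathbf k|\le K$ hold a fraction $O(T^{-2})$ of the enstrophy.*

At $t=T$ the two enstrophies differ by a factor of order $T^{b-1/n}$, up to a logarithm. In Family II this is a positive power of $1/\nu$.

The altered mode can also hold an arbitrarily small share of the energy. For $U'=\sin^32y+d\sin^3y$ with small $d>0$ we have $n=3$, and the mode $k=1$ holds a share $O(d^2)$.

The next theorem gives the behaviour of the curves A, R and N of Ref. [5].

**Theorem 2.** *Take $K=5$, $U'=\sin^32y$, $m=\delta+\sin^22y$, $0<\delta\le1$ and $1/3<b<1$. For both families, run A obeys*

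$$\Omega(t)/\Omega(0)\asymp\tau^{-b\Gamma}+\delta^2\tau^{-\Gamma/3}, \tag{7}$$

*and so crosses over to slower decay at $\tau_c=\delta^{-2/((b-1/3)\Gamma)}$. After an intervention at any $\tau_*\le\tau_c$, run N and almost every run R obey $\Omega(t)/\Omega(0)\asymp\tau^{-b\Gamma}$ over the whole range. The constants do not depend on $\delta$ or $\tau_*$.*

For a narrow-band field the effect is stronger, and no special profile is needed.

**Theorem 3.** *Let $U$ be arbitrary and $\omega_0=-U'+T\cos k_0x$, with $k_0=T^{13}$. Run A obeys (5). If an intervention at a fixed $\tau_*>0$ leaves $U'$ and $\tilde U'$ without a common zero, then*

$$\Omega(t)/\Omega(0)\le C(e^{-c\tau}+T^{-2}).$$

*This happens for all but finitely many values of the phase of any one harmonic of $U$ with $k\le K$.*

All three theorems follow from one formula, which we establish afterwards. Uniformly for $t\le T$, as $T\to\infty$,

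$$\Omega^{1/2}=\Big[\langle U'^2\rangle+T^2\Big\langle m^2\!\int G\,dZ\Big\rangle\Big]^{1/2}+o(1), \tag{8}$$

$$G=\exp\Big(-\frac2T\int_0^t\big[\xi_1^2+(\xi_2-\xi_1\Phi_y)^2\big]^p\,dt'\Big),$$

and the modes $|\mathbf k|\le K$ hold enstrophy $O(1)$. In Theorem 3, $Z$ is a mass $\frac12$ at $(1,0)$.

**Proof of Theorems 1–3.** We first integrate over the spectrum. Put

$$\rho(t,y)=\Big(T^{-1}\int_0^t\Phi_y^{2p}\,dt'\Big)^{1/2p}\le CT,$$

and write $G=\exp(-2\mathcal N^{2p})$. The triangle inequality in $L^{2p}(dt'/T)$ gives

$$|\xi_1|\rho-|\xi_2|\le\mathcal N\le|\xi_1|(1+\rho)+|\xi_2|.$$

Take $z=\max(1/T,\,1/(1+\rho))\asymp1/(1+\rho)$. On the first set in (3) we have $\mathcal N\le C$, so $\int G\,dZ\ge cz^b$.

Conversely, suppose $\rho\ge1$, so that $z\rho\ge\frac12$. For integers $l\ge2$ we have $\mathcal N\ge l/2$ outside the set $\{|\xi_1|\le lz(1+|\xi_2|)\}$, which has mass at most $C(lz)^b$. Summing over $l$ gives $\int G\,dZ\le Cz^b$. This bound is trivial for $\rho\le1$.

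The small-scale term in (8) is therefore at least $cT$ and dominates the others. Hence

$$\Omega(t)/\Omega(0)\asymp\big\langle m^2(1+\rho)^{-b}\big\rangle. \tag{9}$$

Near a zero $y_0$ of order $n$, $|U'|\asymp|y-y_0|^n$. So for $s\ge2$,

$$\big\langle(1+s|U'|)^{-b}\big\rangle\asymp
\begin{cases}s^{-1/n},&nb>1,\\ s^{-b}\ln s,&nb=1,\\ s^{-b},&nb<1.\end{cases} \tag{10}$$

In run A, $\rho=(2p+1)^{-1/2p}\tau^\Gamma|U'|$, which gives (5).

After an intervention, $\Phi_y$ is affine in $\sigma=\tau-\tau_*$. All norms on affine functions on $[0,1]$ are equivalent, so

$$c\,\sigma^{1/2p}\big(\tau_*|U'|+\sigma|\tilde U'|\big)\le\rho\le C\tau^{1/2p}\big(\tau_*|U'|+\sigma|\tilde U'|\big). \tag{11}$$

For $\tau\ge2\tau_*$ this gives $\rho\ge c\tau^\Gamma|\tilde U'|$. Applying (10) to $\tilde U'$, with $n=1$, yields the upper bounds in (6). The lower bounds follow from $\rho\le C\tau^\Gamma$ when $b<1$, and from $1+\rho\le C\tau^{1/2p}(1+\tau|\tilde U'|)$ when $b=1$. Bounded values of $\tau$ affect only the constants.

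Next we consider the phases. Single out one harmonic and write

$$\tilde U'=R(y)+r\cos(ky+\alpha),\qquad r>0,$$

where $R$ has zero mean and no harmonic $k$. At a multiple zero, $R^2+R'^2/k^2=r^2$. If this held identically, differentiation would give $R'(R''+k^2R)\equiv0$. That forces $R\equiv0$, contradicting $r>0$. So it holds at finitely many $y$, and each such $y$ determines $\alpha$ modulo $2\pi$. Likewise, each of the finitely many zeros of $U'$ is a zero of $\tilde U'$ for at most two values of $\alpha$. Fubini's theorem gives the almost sure statements. Since $\Omega(t_*)\asymp T^2$, Theorem 1 follows.

In Theorem 2, $m^2\asymp\delta^2+\sin^42y$. In (9) the first term contributes $\asymp\delta^2\tau^{-\Gamma/3}$ and the second $\asymp\tau^{-b\Gamma}$. This proves (7), in fact for $\tau\ge1$. Since $U'=(3\sin2y-\sin6y)/4$, sign reversal gives

$$\tilde U'=-\tfrac12\sin2y\,(3-2\sin^22y),$$

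whose zeros are simple. For N and almost every R, the bounds just derived from (11) are uniform in $\delta$ and $\tau_*$. They give the lower bound for all $\tau\ge2$ and the upper bound for $\tau\ge2\tau_*$. For $\tau<2\tau_*$, enstrophy does not increase, so it is at most its value at $\tau/2$. There the run coincides with A, and the first term of (7) dominates.

In Theorem 3,

$$\exp(-C-C\rho^{2p})\le G\le\exp(-2\rho^{2p}).$$

In run A the mean of either bound is $\asymp\tau^{-\Gamma/n}\ge1/T$, and (8) gives (5). Without a common zero, (11) gives $\rho^{2p}\ge c\sigma$ at every $y$ once $\sigma\ge1$. Then (8) gives the exponential bound. ∎

It remains to prove (8). The small-scale vorticity is $T$ times stronger than the shear, so its nonlinearity is not weak. It is controlled by the fact that a field of parallel filaments does not advect itself. For Family I we use a short geometric-optics argument of a known type$^{14}$, which allows an arbitrary large-scale flow.

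Let $\mathbf v$ be a smooth Euler flow with zero mean and vorticity $\zeta$, subjected to the same intervention as $\omega$. Let $a_i$ be finitely many smooth functions with disjoint supports inside the square, and let $\xi^i\neq0$ be vectors. On the advected support of $a_i$ define $\varphi_i$ and $A_i$ by

$$(\partial_t+\mathbf v\cdot\nabla)\varphi_i=0,\qquad(\partial_t+\mathbf v\cdot\nabla)A_i=-T^{-1}|\nabla\varphi_i|^{2p}A_i,$$

with initial values $\xi^i\cdot\mathbf x$ and $a_i$. The gradient $\nabla\varphi_i$ never vanishes. Put

$$\psi^a=\Delta^{-1}\zeta-k_0^{-2}\sum_iA_i|\nabla\varphi_i|^{-2}\cos k_0\varphi_i.$$

**Proposition 1.** *If $\nu=T^{-1}k_0^{-2p}$ and $\omega(0)=\Delta\psi^a(0)$, then for $t\le T$*

$$\Big\|\omega-\zeta-\sum_iA_i\cos k_0\varphi_i\Big\|\le C/k_0.$$

*The constant depends only on $p$, $K$, $T$, the $a_i$, the $\xi^i$ and bounds on finitely many derivatives of $\mathbf v$.*

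**Proof.** Write $\omega^a=\Delta\psi^a=\zeta+\omega'$ and $\mathbf u^a=\mathbf v+\mathbf u'$. The residual $\mathcal R$ of $\omega^a$ in (1) is a finite sum of terms $k_0^{-l}h(t,\mathbf x)e^{ijk_0\varphi_i}$ with $h$ smooth and $|j|\le2$.

Only terms with $l\ge1$ occur. The equations for $\varphi_i$ and $A_i$ cancel the leading linear terms. Different patches do not overlap, and the leading part of $\mathbf u'\cdot\nabla\omega'$ is proportional to $\nabla^\perp\varphi_i\cdot\nabla\varphi_i=0$.

Terms with $j=0$ have $l\ge2$. They come from $\nu(-\Delta)^p\zeta$ and from $\mathbf u'\cdot\nabla\omega'=\mathrm{curl}\,\mathrm{div}(\mathbf u'\otimes\mathbf u')$, in which $\mathbf u'=O(1/k_0)$.

One integration by parts in the terms with $j\neq0$ now gives $\|\mathcal R\|_{H^{-1}}\le Ck_0^{-2}$, while $\|\mathcal R\|\le Ck_0^{-1}$. The energy and enstrophy inequalities for the error read

$$\tfrac d{dt}\|\mathbf u-\mathbf u^a\|\le\|\nabla\mathbf u^a\|_\infty\|\mathbf u-\mathbf u^a\|+C\|\mathcal R\|_{H^{-1}},$$

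$$\tfrac d{dt}\|\omega-\omega^a\|\le\|\nabla\omega^a\|_\infty\|\mathbf u-\mathbf u^a\|+\|\mathcal R\|.$$

Here $\|\nabla\mathbf u^a\|_\infty\le C$ and $\|\nabla\omega^a\|_\infty\le Ck_0$. So the two errors are $O(k_0^{-2})$ and $O(k_0^{-1})$. An intervention preserves both norms and changes the low modes of $\omega'$ by $O(k_0^{-2})$, so the bounds persist. ∎

To construct Family I, take $\mathbf v=(U(t,y),0)$. Then $\nabla\varphi_i=(\xi^i_1,\ \xi^i_2-\xi^i_1\Phi_y)$, and as $k_0\to\infty$,

$$\Omega\to\langle U'^2\rangle+\tfrac12\sum_i\langle a_i^2\,G(t,y,\xi^i)\rangle.$$

Approximate $Z$ by finitely many atoms at nonzero points. Cut the square into small cells, and cut each cell into strips with areas proportional to the atoms' masses. On each strip use the corresponding $\xi^i$ and a smoothed constant amplitude. In this way $\frac12\sum_i a_i^2\,d\mathbf x\,\delta_{\xi^i}$ approximates $T^2m^2\,d\mathbf x\,dZ$ weakly.

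For fixed $T$, the functions $G$ are bounded and locally equicontinuous in $(y,\xi)$, uniformly over $t\le T$ and all interventions. Choosing the mosaic fine enough, and then $k_0$ large enough, gives (8) with the same initial field for all runs.

This argument loses a factor exponential in $T$. Such a loss is natural, since parallel filaments are linearly unstable$^{15}$. To reach times polynomial in $1/\nu$ we use analyticity, in the manner of the abstract Cauchy–Kovalevskaya theorem$^{16}$.

**Proposition 2.** *Let $\kappa>K$ be an integer, $T\ge1$ and $\nu(\kappa T)^{2p}\le1$. Let $f=\sum_{j\ne0}f_j(y)e^{ijX}$ be a real trigonometric polynomial of degree at most $T$ in each variable. Let $M\ge1$ bound the sum of the moduli of its Fourier coefficients. There are $\varepsilon_0>0$ and $C$, depending only on $p$ and the moduli of the coefficients of $U$, with the following property. If $\varepsilon=MT^{5/2}\kappa^{-1/2}\le\varepsilon_0$, the solution with $\omega_0=-U'+f(\kappa x,y)$ satisfies, for $t\le T$,*

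$$\Big\|\omega+U_y-\sum_jf_je^{-S_j}e^{ij\kappa(x-\Phi)}\Big\|\le C\varepsilon M,\qquad S_j=\nu(j\kappa)^{2p}\!\int_0^t(1+\Phi_y^2)^p\,dt'. \tag{12}$$

No stability of $U$ is assumed. For the data (4), the Cauchy–Schwarz inequality gives $M\le CT^{3/2}$, so $\varepsilon M\le CT^{-1/2}$. Also $e^{-2S_j}=G$ at $\xi=(j/T,0)$, and the harmonics in (12) are orthogonal. This proves (8) for Family II. For Theorem 3 take $\kappa=T^{12}$ and $f=T\cos TX$.

**Proof.** *(i) Equations.* The solution has period $2\pi/\kappa$ in $x$, so an intervention affects only its $x$-average. Write the $x$-averaged velocity as $(U+V,0)$. Write the remaining vorticity as $\theta(t,X,y)$, with $X=\kappa(x-\Phi)$, and its stream function as $\kappa^{-2}\phi$. Put

$$D=\kappa^{-1}\partial_y-\Phi_y\partial_X,\quad L=-\partial_X^2-D^2,\quad\mu=\nu\kappa^{2p},\quad W=\kappa V,\quad J=V_y.$$

Then $L\phi=-\theta$. Let a bar denote the $X$-average, and let $\Pi$ remove it. The average of (1) gives

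$$V_t+\nu(-\partial_y^2)^p(U+V)=\kappa^{-1}\overline{\phi_X\theta}.$$

Integration by parts in $X$ shows that

$$\overline{\phi_X\theta}=\overline{\phi_XD^2\phi}=\kappa^{-1}\partial_y\overline{\phi_XD\phi}.$$

Hence

$$\begin{aligned}
\theta_t+\mu L^p\theta&=-W\theta_X+\kappa^{-1}(U_{yy}+J_y)\phi_X-\kappa^{-1}\Pi(\phi_X\theta_y-\phi_y\theta_X),\\
W_t+\nu(-\partial_y^2)^pW&=\kappa^{-1}\partial_y\overline{\phi_XD\phi}-\kappa\nu(-\partial_y^2)^pU,\\
J_t+\nu(-\partial_y^2)^pJ&=\kappa^{-1}\partial_y\overline{\phi_X\theta}-\nu(-\partial_y^2)^pU_y.
\end{aligned} \tag{13}$$

Initially $\theta=f$ and $W=J=0$. We treat $W$ and $J$ as independent unknowns. The relation $J=W_y/\kappa$ persists, because the difference solves a homogeneous linear equation.

*(ii) Norms.* Let $\lambda=\lambda_0/T$, with $\lambda_0\le1$ a small constant fixed below. For $0\le r\le1$ put

$$|h|_r^2=\sum_k(1+\lambda^2k^2)\cosh(2r\lambda k)\,|\hat h_k|^2,\qquad\|\theta\|_r=\sum_je^{r\lambda|j|}\,|\theta_j|_r.$$

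Then $|h|_r^2$ is the average of $\|h\|^2+\lambda^2\|h'\|^2$ over the two lines $\mathrm{Im}\,y=\pm r\lambda$. On each line, $\|h\|_\infty\le C\lambda^{-1/2}(\|h\|+\lambda\|h'\|)$. This bound and the form of the weights give

$$\|\theta\theta'\|_r\le C\lambda^{-1/2}\|\theta\|_r\|\theta'\|_r,\qquad\|\lambda\partial\theta\|_r\le\frac{\|\theta\|_{r'}}{r'-r} \tag{14}$$

for any two functions $\theta,\theta'$, for $\partial=\partial_X$ or $\partial_y$, and for $r<r'$. Also $\|f\|_1\le CM$.

*(iii) Linear bounds.* Fix $j\neq0$. Conjugation by the entire function $e^{ij\kappa\Phi}$ turns $L$ into $j^2-\kappa^{-2}\partial_y^2$. It turns $\partial_t+\mu L^p$ into a constant-coefficient operator plus multiplication by $ij\kappa U$. So $L^{-1}$ and the propagator exist on functions analytic in the strip, and it suffices to bound them on entire data.

On either line write $\Phi_y=q_1+iq_2$ with $q_1,q_2$ real. The coefficients of $\Phi$ are $O(T)$. So $q_2$, $\lambda\Phi_{yy}$ and their derivatives are $O(\lambda_0)$. With the self-adjoint operator $P=-i\kappa^{-1}\partial_y-jq_1$,

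$$L=j^2+(P-ijq_2)^2,\qquad[\partial_y,\,P-ijq_2]=-j\Phi_{yy}.$$

Let $\Lambda=(j^2+P^2)^{1/2}$. Both $L^p-\Lambda^{2p}$ and $\lambda[\partial_y,L^p]$ are sums of products of $2p$ factors taken from $P$, $j$, $jq_2$ and $j\lambda\Phi_{yy}$. Each product contains at least one factor of the last two kinds.

For a function $e(y)$ we have $[P,e]=-ie'/\kappa$. Each product can therefore be rearranged into a sum of terms $P^\alpha e\,j^lP^\beta$ with

$$\alpha,\beta\le p,\qquad\alpha+\beta+l\le2p,\qquad\|e\|_\infty\le C\lambda_0.$$

The sesquilinear form of such a term on $h_1,h_2$ is bounded by $C\lambda_0\|\Lambda^ph_1\|\|\Lambda^ph_2\|$. For small $\lambda_0$, it follows that

$$\mathrm{Re}\big[(L^ph,h)+\lambda^2((L^ph)',h')\big]\ge\tfrac12\big(\|\Lambda^ph\|^2+\lambda^2\|\Lambda^ph'\|^2\big). \tag{15}$$

Thus the propagator of $\partial_t+\mu L^p$ is a contraction in every norm $\|\cdot\|_r$. The propagators for $W$ and $J$, including the intervention, are Fourier multipliers of modulus at most one, so they are contractions too.

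Now apply (15) with exponent 1 in place of $p$ to $L\phi=-\theta$. Using $\lambda(D\phi)'=\lambda D\phi'-ij\lambda\Phi_{yy}\phi$, we obtain

$$\|\phi\|_r+\|\phi_X\|_r+\|D\phi\|_r\le C\|\theta\|_r. \tag{16}$$

*(iv) Nonlinear bound.* Put $s=t/T$ and $H=(\theta/M,\ \kappa^{1/2}W/M,\ J/M,\ 1)$, normed by the sum over components. The constant component lets us write every term as a bilinear one. Then (13) becomes

$$H(s)=E(s,0)H(0)+\varepsilon\int_0^sE(s,s')B(H,H)\,ds',$$

where $E$ is a contraction. The components of $B$ are finite sums of terms

$$c\,\lambda^{1/2}(d\,\mathcal KH)(d'\mathcal K'H),$$

possibly followed by the bar or by $\Pi$. Here $d,d'\in\{1,\lambda\partial_X,\lambda\partial_y\}$. The operators $\mathcal K,\mathcal K'$ select a component, multiply it by a derivative of $U$, or form one of the quantities in (16). They are uniformly bounded in all the norms.

The coefficients satisfy $|c|\le C$. To see this, count a factor $T$ for the rescaling of time, $T$ for each derivative and $T^{1/2}$ for the product. The terms $W\theta_X$ and $\kappa^{-1}\partial_y\overline{\phi_XD\phi}$ then have size $MT^{5/2}\kappa^{-1/2}=\varepsilon$. The other quadratic terms have size at most $MT^{7/2}/\kappa\le\varepsilon$. Since $\nu\le\kappa^{-2}$, the terms containing $U$ have size at most $T^{3/2}\kappa^{-1/2}\le\varepsilon$.

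Expand $H=\sum_l\varepsilon^lH_l$. We claim that, for $r<1$ and $s\le1$,

$$\|H_l(s)\|_r\le\frac{\beta_l\,s^l}{(l+1)(1-r)^{2l}}.$$

This holds for $l=0$ with $\beta_0=C$. If it holds at order $l$, then (14) with $r'=r+(1-r)/(2l+2)$ gives

$$\|d\,\mathcal KH_l\|_r\le C\beta_ls^l(1-r)^{-2l-1}.$$

Multiplying two such bounds and integrating in $s$ proves the claim at the next order, with $\beta_{l+1}=C\sum_{i=0}^l\beta_i\beta_{l-i}$. This is the Catalan recursion, so $\beta_l$ grows at most geometrically.

For small $\varepsilon$ the series converges at $r=\frac12$, and $\|H-H_0\|_{1/2}\le C\varepsilon$. Its sum is a smooth solution, and by uniqueness it is the solution of (1). In particular,

$$\|J\|+\|\theta-\theta^{\rm lin}\|\le C\varepsilon M,$$

where $(\partial_t+\mu L^p)\theta^{\rm lin}=0$ and $\theta^{\rm lin}(0)=f$.

*(v) The linear solution.* Work on the real line. Put $Q=1+\Phi_y^2$ and $S=S_j$, so that $S_t=\mu j^{2p}Q^p$. Let $M_j$ be the sum of the moduli of the coefficients of $f_j$. Then

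$$|\partial_y^lQ^p|\le C_lT^lQ^p,\qquad|\partial_y^le^{-S}|\le C_lT^le^{-S/2},\qquad|\partial_y^lf_j|\le T^lM_j.$$

Every term of $L^p-j^{2p}Q^p$ contains at least one factor $\kappa^{-1}\partial_y$. Therefore

$$|(\partial_t+\mu L^p)(f_je^{-S})|\le C(T/\kappa)\,M_j\,S_te^{-S/2}.$$

Since $|\Phi_{yt}|\le C$, the function $Q$ changes by at most a bounded factor in unit time. So $S\ge cS_t$ for $t\ge1$, while $S_t\le C\mu j^{2p}\le C$ for $t\le1$. In both cases $S_te^{-S/2}\le C$.

On the real line $L$ is self-adjoint and positive. Duhamel's formula then gives $\|\theta_j^{\rm lin}-f_je^{-S}\|\le CM_jT^2/\kappa$. Summing over $j$ and using $T^2/\kappa\le\varepsilon$ proves (12). ∎

The proof identifies the mechanism. Enstrophy survives in strips of width $\tau^{-\Gamma/n}$ around the zeros of the large-scale strain, and the phases fix both the order and the position of those zeros. In Theorems 1 and 2 the intervention breaks a multiple zero. In Theorem 3 the flow builds the correlation itself, by removing all filaments except those near the zeros, and the intervention then moves the zeros away from the survivors. This resembles the finding$^{17}$ that vortices in forced turbulence appear at the centres of the large-scale patterns.

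The random-phase exponent $b\Gamma$ is also the largest that any *steady* large-scale flow can produce in Family I, whether or not it is parallel. By Sard's theorem, a nonzero steady flow has a band of regular closed streamlines. There, action–angle coordinates give $|\nabla\varphi|\le C(|\xi|+t|\xi_\parallel|)$, where $\xi_\parallel$ is the initial component along the streamline. Waves with $|\xi_\parallel|\le\tau^{-\Gamma}$ and $|\xi|\le2$ therefore lose only a bounded factor. Isotropy, (3) and Proposition 1 give $\Omega(t)/\Omega(0)\ge c\tau^{-b\Gamma}$.

To conclude, the control of enstrophy decay by large-scale phases is an exact property of the Navier–Stokes equations. One mode, holding a vanishing share of the enstrophy, can decide the exponent over arbitrarily many decades. Because the runs have identical spectra at $t_*$, no theory based on the spectrum alone can predict the decay law of all flows.

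These results have definite limits. The small scales are locally one-dimensional: Family I is isotropic but not Gaussian, and Family II is Gaussian but not isotropic. We do not claim that these solutions are stable under general perturbations, and they involve no vortex mergers. For $p=2$ and $b=0.56$, Theorem 2 gives a crossover from $0.7$ to $5/12\approx0.42$, with randomization maintaining $0.7$. That agreement comes from choosing $b$ and $n$, and is not a derivation of the measured exponents. Whether turbulence started from isotropic Gaussian noise selects its exponents by the same mechanism remains open.
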